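\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}
\title{Duality and Deformations of Finsler 2-Spheres with Closed Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Mettler showed that Finsler $2$-spheres of constant curvature $1$ with all geodesics closed are dual to positive Besse--Weyl structures on spindle orbifolds. We extend their correspondence to all Finsler $2$-spheres with closed geodesics, without any curvature hypothesis. We then use it to obtain a global result. For each spindle orbifold, the metrics in which every geodesic loop contains a conjugate point deformation retract onto the isometric copies of one Katok metric, so their moduli space is contractible. Consequently, every Finsler $2$-sphere of constant curvature $1$ can be deformed into a Katok metric without changing the conjugacy class of its geodesic flow.
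\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A Finsler metric is called \emph{Besse} if all its geodesics are closed. Irreversible metrics on $S^2$ provide many examples, even with constant curvature $K=1$. The first ones are the metrics $F_\lambda$, $0\leqslant\lambda<1$, of Katok \cite{Kat}, which are Besse when $\lambda$ is rational. Bryant \cite{Bry} obtained further examples from positively curved Zoll surfaces. Bryant, Foulon, Ivanov, Matveev and Ziller \cite{BFIMZ} proved that the geodesic flow of any metric on $S^2$ with $K=1$ is smoothly conjugate to that of some $F_\lambda$.

Building on this work, Lange and Mettler \cite[Theorem A]{LM} identified the Besse metrics having $K=1$ with the positive Besse--Weyl structures on certain spindle orbifolds $S^2(a_1,a_2)$. They point out that the global structure of the moduli space is not well understood. We remove the curvature hypothesis from their theorem, and we determine the global structure of a large part of the resulting moduli space, which contains all their metrics.

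\subsection{A duality result}
Call a pair of integers $a_1\geqslant a_2\geqslant1$ \emph{admissible} if
\[
p=\tfrac12(a_1+a_2)\quad\text{and}\quad q=\tfrac12(a_1-a_2)
\]
are coprime integers. This is equivalent to the arithmetic conditions in \cite{LM}. The oriented geodesics of a Besse metric on $S^2$ form an orbifold $\Orb=S^2(a_1,a_2)$ for an admissible pair, the \emph{type} of the metric. We call the metric \emph{normalised} if its geodesic flow has minimal period $2\pi p$. This can be achieved by scaling and is automatic if $K=1$.

A Weyl connection transports directions while preserving the angles of a conformal structure. An \emph{angular connection} does the same for an arbitrary angle measure, defined on the $p$-fold cover of the bundle of directions of $\Orb$. Precise definitions are given in Section~\ref{sub:angular}.

\begin{maintheorem}\label{thmA}
Let $(a_1,a_2)$ be admissible. The normalised Besse Finsler metrics on $S^2$ of type $(a_1,a_2)$, up to orientation preserving isometry, are in one-to-one correspondence with the positive Zoll angular connections on $S^2(a_1,a_2)$, up to diffeomorphism. Moreover,
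\begin{enumerate}
\item the shortest closed geodesic has length $2\pi\frac{a_1+a_2}{2a_1}$;
\item the metric has $K=1$ if and only if the angular connection comes from a Weyl structure;
\item a Zoll path geometry consists of the geodesics of a positive angular connection if and only if it is balanced by an area form. The path geometry and the area form determine the metric up to the addition of an exact $1$-form.
\end{enumerate}
\end{maintheorem}

Part (2) records that the correspondence restricts to that of \cite{LM}. For reversible metrics, \'Alvarez Paiva and Berck \cite{AB} described the metrics with prescribed geodesics by a Crofton formula. Such formulas do not produce irreversible metrics, and in part (3) we use instead a theorem of Asselle, Benedetti and Mazzucchelli \cite{ABM}.

\subsection{Construction of deformations}
We call a Finsler metric \emph{taut} if every geodesic loop $\gamma:[0,\tau]\to S^2$ has a point conjugate to $\gamma(0)$ in the open interval $(0,\tau)$. Metrics with $K=1$ are taut, because their geodesics minimise up to the first conjugate point \cite[Section 2]{BFIMZ}. Tautness is an open condition among Besse metrics of a given type. Thus further taut Besse metrics arise by composing the dual norm of such a metric with any homogeneous symplectomorphism close to the identity.

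\begin{maintheorem}\label{thmB}
Let $(a_1,a_2)$ be admissible and $\lambda=\frac{a_1-a_2}{a_1+a_2}$. The space of taut normalised Besse metrics of type $(a_1,a_2)$, with the $C^\infty$ topology, strongly deformation retracts onto the set of metrics isometric to $F_\lambda$. The deformation commutes with all diffeomorphisms of $S^2$. In particular, the moduli space of these metrics is contractible.
\end{maintheorem}

The next statement needs no assumption on closed geodesics. It strengthens the conjugacy theorem of \cite{BFIMZ}.

\begin{maincorollary}\label{corC}
Every Finsler metric on $S^2$ with $K=1$ is joined to a Katok metric by a path of Finsler metrics whose geodesic flows are all smoothly conjugate.
\end{maincorollary}

The idea of deforming a Finsler metric by curve shortening is due to Sabourau \cite{Sab}, who applied it to the geodesics of reversible Zoll metrics on $\mathbb{RP}^2$. We apply it to the dual curves in $\Orb$, in the Legendrian form studied by Smoczyk \cite{Smo}. For type $(1,1)$ these curves are embedded, and their behaviour is governed by the theorems of Gage \cite{Gag} and Grayson \cite{Gra}. For the other types they are only immersed, and immersed curves can develop cusps. The main new point is Proposition~\ref{prop:monogon}, which uses the whole family of curves to bound the area of every loop from below.

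Two questions remain open. We do not know whether tautness can be dropped from Theorem~\ref{thmB}. Also, our deformations need not preserve constant curvature, so we do not decide whether the metrics with $K=1$ form a connected space by themselves.

\section{Preliminaries}

\subsection{Finsler structures}
Throughout, $M$ is an oriented $2$-sphere. Finsler metrics are smooth and strongly convex, but need not be reversible. The unit circle bundle $\pi:\Sigma_F\to M$ carries Cartan's coframing $(\chi,\eta,\nu)$, with dual vector fields $(X,H,V)$ and
\begin{equation}\label{eq:cartan}
d\chi=\nu\wedge\eta,\quad d\eta=\chi\wedge\nu+I\nu\wedge\eta,\quad d\nu=-K\chi\wedge\eta+J\nu\wedge\eta .
\end{equation}
The field $V$ is tangent to the fibres, and $X$ is the Reeb field of $\chi$. Its flow $\phi_\tau$ is the geodesic flow. Since $L_X\eta=\nu$, the direction of $V$ modulo $X$ turns at a non-zero rate along the flow.

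The Legendre transform identifies $\Sigma_F$ with a hypersurface in $T^*M$, and $\chi$ with the Liouville form. A hypersurface arises in this way if and only if it meets each fibre in a strictly convex closed curve enclosing the origin. Here ``strictly convex'' includes non-vanishing curvature. Replacing $F$ by $F+du$ translates the hypersurface by $du$.

\subsection{Besse metrics and Katok metrics}\label{sub:besse}
The geodesic flow of a Besse metric is periodic \cite{Wad}. It thus defines an effective circle action without fixed points on $\Sigma_F\cong\mathbb{RP}^3$. Any such action is conjugate to a linear one \cite{Ray}, that is, to
\[
[z,w]\mapsto[e^{ia_1t/2}z,\,e^{ia_2t/2}w]
\]
for a unique admissible pair. The quotient is $\Orb=S^2(a_1,a_2)$. If $F$ is normalised, the shortest orbit has period $2\pi p/a_1$.

Let $h_0$ be the dual norm of the round metric and $Z$ the generator of the rotations about an axis. The Katok metric $F_\lambda$ has dual norm $h_0(\xi)+\lambda\xi(Z)$ and curvature $1$. The two orientations of the equator are geodesics of lengths $2\pi/(1\pm\lambda)$. For $\lambda=q/p$ the flow has period $2\pi p$, so $F_\lambda$ is normalised of type $(a_1,a_2)$. We fix this $\lambda$ and write $\Sigma=\Sigma_{F_\lambda}$.

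\begin{lemma}[cf.\ \cite{CM}]\label{lem:moser}
If $F$ is a normalised Besse metric of type $(a_1,a_2)$, there is a diffeomorphism $\Psi:\Sigma_F\to\Sigma$ with $\Psi^*\chi=\chi_F$. Locally it can be chosen to depend continuously on $F$.
\end{lemma}
\begin{proof}
The flows are conjugate, and the conjugacy can locally be chosen continuously \cite{GK}. So consider contact forms $\chi_0,\chi_1$ on $\Sigma$ with the same Reeb field. Then $b=\chi_1-\chi_0$ is basic, and $d\chi_1=f\,d\chi_0$ with $f$ nowhere zero. Since $\int\chi_0\wedge db=\int d\chi_0\wedge b=0$, we have $f>0$. Hence the forms $\chi_s=\chi_0+sb$ are contact. The field $W_s\in\ker\chi_s$ with $\iota_{W_s}d\chi_s=-b$ generates an isotopy pulling $\chi_s$ back to $\chi_0$.
\end{proof}

\begin{lemma}\label{lem:katok}
There are a complex $1$-form $\varpi$ and a flow invariant function $R>0$ on $\Sigma$ such that $\varpi(X)=0$, $\varpi(V)>0$ and
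\begin{equation}\label{eq:sasaki}
d\chi=R\,\tfrac i2\,\varpi\wedge\bar\varpi,\qquad d\varpi=i\chi\wedge\varpi .
\end{equation}
\end{lemma}
\begin{proof}
The function $h_0$ is a first integral. On $\Sigma$, the Hessian of half the squared dual norm has determinant $h_0^{-3}$ in round orthonormal coordinates. Put $\eta'=h_0^{-3/2}\eta$ and $\nu'=h_0^{-3/2}\nu$. Then $\chi\wedge\eta'$ is the pullback of the round area form, and so is closed. By \eqref{eq:cartan},
\[
d\eta'=\chi\wedge\nu'+A\nu'\wedge\eta',\qquad d\nu'=-\chi\wedge\eta'+B\nu'\wedge\eta'
\]
for some functions $A,B$. Now $d(\chi\wedge\eta')=0$ gives $A=0$, and then $d^2\eta'=0$ gives $B=0$. Take $\varpi=\nu'+i\eta'$ and $R=h_0^3$.
\end{proof}

Thus $g=|\varpi|^2$ is a rotationally symmetric metric on $\Orb$ with Gauss curvature $R$, and $\phi_\tau^*\varpi=e^{i\tau}\varpi$.

\subsection{Angular connections}\label{sub:angular}
The bundle $\mathbb S(T\Orb)$ of oriented directions is a lens space whose fundamental group has order $2p$ \cite[Lemma 3.1]{Lan}. Let $E\cong\mathbb{RP}^3$ be its $p$-fold cover and $\varrho:E\to\Orb$ the projection. The fibres of $\varrho$ are connected, as the first step in the proof of Theorem~\ref{thmA} shows when applied to $F_\lambda$. Let $C\subset TE$ be the tautological contact distribution. Diffeomorphisms of $\Orb$ act on $E$ through the lifts of their differentials.

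A \emph{path geometry} is a line field $\mathcal P\subset C$ transverse to the fibres, with its tautological orientation. It is \emph{Zoll} if its leaves are the fibres of a circle bundle. It is \emph{balanced} by an area form $\omega$ on $\Orb$ if a primitive of $\varrho^*\omega$ has integral zero over every leaf. The choice of primitive is irrelevant, since $H^1(E;\R)=0$.

\begin{definition}
An \emph{angular connection} on $\Orb$ is a $1$-form $\chi$ on $E$ which is nowhere zero along the fibres, has period $2\pi p$ on the regular fibres, and satisfies $d\chi=\varrho^*\omega$ for a $2$-form $\omega$ on $\Orb$. It is \emph{positive} if $\omega$ is an area form. Its \emph{geodesics} are the leaves of $C\cap\ker\chi$, and it is \emph{Zoll} if this path geometry is Zoll.
\end{definition}

The restriction of $\chi$ to the fibres measures angles, and $\ker\chi$ defines a parallel transport preserving them. A Weyl structure $(g,\upsilon)$ on the oriented orbifold gives the angular connection $\star_g\upsilon-\zeta$, where $\zeta$ is the Levi-Civita form. The notions of positivity and of geodesics then agree with those of \cite[Section 2.4]{LM}.

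\subsection{Sturm's theorem}
We use the following result of Angenent \cite{Ang}. Let $f\not\equiv0$ solve $f_t=af_{ss}+bf_s+cf$, with smooth coefficients and $a>0$, either on a circle or on a compact interval at whose ends $f$ never vanishes. Then for positive times the number of zeros of $f(\cdot,t)$ is finite and non-increasing. It drops strictly across every time at which there is a multiple zero.

\section{A Duality Theorem}

\begin{lemma}\label{lem:convex}
Let $\mathcal P$ be a Zoll path geometry with leaf space $\pi:E\to M$. Let $\alpha$ be a $1$-form vanishing on $\mathcal P$ such that $d\alpha=\varrho^*\omega$ for an area form $\omega$. Then $M$ is a sphere, and $\alpha$ defines an embedding $j:E\to T^*M$ whose image meets each fibre in a strictly convex closed curve. The characteristics of $j(E)$ are the fibres of $\varrho$.
\end{lemma}
\begin{proof}
The surface $M$ is closed and orientable with finite fundamental group, hence a sphere. As $\alpha$ is semibasic for $\pi$, it defines a map $j$ which pulls the Liouville form back to $\alpha$.

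Let $V$ span $\mathcal P$ and let $X$ span the fibres of $\varrho$. Since $X$ and $V$ span a contact distribution, the map $[\pi'X]:E\to\mathbb S(TM)$ is a local diffeomorphism. Both manifolds have fundamental group of order two, so it is a diffeomorphism. The derivative of $j$ along $V$ is the covector $\iota_Vd\alpha$, which is non-zero and annihilates $\pi'X$. The tangent of each curve $j(\pi^{-1}(x))$ therefore turns exactly once, at a non-zero rate. Such a curve is embedded and strictly convex. Finally, $\ker d\alpha=\R X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $F$ be a normalised Besse metric and $\varrho:\Sigma_F\to\Orb$ the quotient map. Because $V$ turns along the flow, $[\varrho'V]:\Sigma_F\to\mathbb S(T\Orb)$ is a local diffeomorphism. Comparing fundamental groups, it is a covering of degree $p$. It thus identifies $\Sigma_F$ with $E$, uniquely up to deck transformations. The orbits become the fibres of $\varrho$, and $X,V$ span $C$. So $\chi$ is a positive angular connection. Its geodesics are the fibres of $\pi$, so it is Zoll.

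Conversely, let $\chi$ be a positive Zoll angular connection, and apply Lemma~\ref{lem:convex} with $\alpha=\chi$. Since $\chi(X)\neq0$, no tangent line of $j(\pi^{-1}(x))$ passes through the origin, so the curve encloses the origin. Hence $j(E)=\Sigma_F$ for a Finsler metric $F$ on $M$. We orient $M$ so that $V$ is positive along the leaves. The geodesic flow is the Reeb flow of $\chi$, so $F$ is normalised and Besse, with space of geodesics $\Orb$. The two constructions are natural and inverse to each other.

Part (1) was noted in Section~\ref{sub:besse}. For part (2), the proof of \cite[Theorem A]{LM} shows that if $K=1$, then $\chi=\star_g\upsilon-\zeta$ for a positive Weyl structure. Conversely, for a positive Weyl structure this form extends to a coframing satisfying \eqref{eq:cartan} with $K=1$ and having the same foliation by Weyl geodesics \cite[Section 2.4]{LM}. This is Cartan's coframing of $F$.

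We turn to (3). The geodesics of $\chi$ are balanced by $d\chi$. Suppose conversely that a Zoll path geometry is balanced by $\omega$, and let $\alpha$ be a primitive of $\varrho^*\omega$. As $\alpha$ has no periods on the leaves, we can subtract an exact form so that $\alpha$ vanishes on $\mathcal P$. The remaining freedom is $\alpha\mapsto\alpha-\pi^*du$, which gives the uniqueness statement. It remains to choose $u$ so that $du$ lies inside the convex curves of Lemma~\ref{lem:convex}.

Choose a Tonelli Hamiltonian $h$ with $j(E)=\{h=1\}$ as a regular level set and with $e_0=\max_x\min h(x,\cdot)<1$. For instance, smooth the squared gauge function of the convex curves about an interior section. The orbits on this level are the fibres of $\varrho$. By Stokes' theorem the action $\oint\alpha$ is the same for all regular fibres, and that of an exceptional fibre is a positive fraction of it. By the divergence theorem in the fibres of $T^*M$, the integral of $\alpha(X_h)$ against the Liouville measure of the level is $2\operatorname{vol}\{h\leqslant1\}>0$. So every orbit has positive action.

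Ma\~n\'e's critical value equals $c=\inf_u\max_xh(x,du)$ \cite{CIPP}. By \cite[Theorem 1.1]{ABM}, every energy level in $(e_0,c]$ carries a periodic orbit of non-positive action. Hence $c<1$, and there is $u$ with $h(x,du)<1$ everywhere. Then $\alpha-\pi^*du$ is nowhere zero on $X$. A constant multiple of it is the required angular connection.
\end{proof}

\section{Construction of Deformations}

\subsection{Families of Legendrian curves}
By a \emph{curve} we now mean a closed immersed Legendrian curve $c$ in $\Sigma$, together with a single-valued real function $\theta$ such that $\varpi(c_s)=e^{i\theta}$. Here $s$ denotes arc length with respect to $g$. The projection of $c$ to $\Orb$ has geodesic curvature $k=\theta_s$. The curve $\phi_\tau\circ c$ has angle $\theta+\tau$. The curves with $\theta=0$ are the coverings of the fibres of $\Sigma\to S^2$.

Near a curve we use \emph{tubular coordinates} $(s,y,\tau)$, given by moving a distance $y$ along the horizontal normal geodesic at $c(s)$ and then applying $\phi_\tau$. They define a local diffeomorphism for small $y$. Singular points of $\Orb$ therefore need no special treatment.

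Consider a variation $W$ through curves, with $\varpi(W)=e^{i\theta}(b+iw)$ and $\chi(W)=f$. Cartan's formula and \eqref{eq:sasaki} give
\begin{equation}\label{eq:var}
f_s=Rw,\qquad\delta\theta=w_s+kb+f,\qquad\delta(ds)=(b_s-kw)\,ds .
\end{equation}

A \emph{chord} of $c$ is a triple $(\sigma_0,\sigma_1,\tau)$ with $\phi_\tau c(\sigma_0)=c(\sigma_1)$ and $(\sigma_1,\tau)\neq(\sigma_0,0)$. Its \emph{angle} is
\[
\beta=\theta(\sigma_0)+\tau-\theta(\sigma_1).
\]
The two projected branches are tangent exactly when $\beta\in\pi\Z$. We call $c$ \emph{taut} if $|\beta|>\pi$ for all its chords. The map $(\sigma,\tau)\mapsto\phi_\tau c(\sigma)$ is an immersion and $\theta$ is bounded. Hence the chords with $|\beta|$ below a given bound form a compact set, also in compact families of curves.

Fix $F$ and $\Psi$ as in Lemma~\ref{lem:moser}. A \emph{family} is a smooth map $c:\Sigma_F\to\Sigma$ whose restrictions $c_x$ to the fibres over $x\in M$ are curves. The map $\Psi$ is a family, because $H^1(\Sigma_F;\Z)=0$ provides the function $\theta$. For $Y\in T_xM$ the function $f_Y=\chi(\partial_Yc)$ is well defined on the fibre and linear in $Y$. Write $f_Y=\langle P_x,Y\rangle$, so that $P_x$ is a closed curve in $T_x^*M$. The family is \emph{convex} if each $P_x$ is embedded and strictly convex.

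\begin{lemma}\label{lem:family}
Let $c$ be a convex family homotopic to $\Psi$ such that each $P_x$ encloses the origin. Then the $P_x$ define a normalised Besse metric of type $(a_1,a_2)$, and $c$ conjugates its geodesic flow to that of $F_\lambda$. This metric is taut if and only if all $c_x$ are taut.
\end{lemma}
\begin{proof}
The form $c^*\chi$ is the contact form of the Finsler metric defined by the $P_x$. So $c$ is a local diffeomorphism. Being homotopic to $\Psi$, it is a diffeomorphism.

Regard $\theta$ as a function on $\Sigma$, and put $\beta(\tau)=\theta(v)+\tau-\theta(\phi_\tau v)$. This is the angle between the transported vertical direction and the vertical direction. Its derivative never vanishes and $\beta(\tau)-\tau$ is bounded, so $\beta$ is increasing. The conjugate points are given by $\beta\in\pi\Z$. Chords with $\tau>0$ are geodesic loops, and reversing a chord changes the signs of $\tau$ and $\beta$.
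\end{proof}

\subsection{The flow}
We evolve each curve by
\begin{equation}\label{eq:flow}
\varpi(\partial_tc)=ie^{i\theta}\,k/R,\qquad\chi(\partial_tc)=\theta .
\end{equation}
The projection to $\Orb$ moves with normal velocity $k/R$. In tubular coordinates this is a quasilinear parabolic equation for $y(s,t)$, which does not depend on the orientation of the curve. The coordinate $\tau$ is then found from a linear ordinary differential equation. Since $\partial_t\chi(c_\sigma)=\chi(c_\sigma)$, the curve stays Legendrian. Solutions exist for a short time, depend smoothly on the initial curve, and continue as long as $k$ is bounded. If $c$ is a solution, so is $\phi_{ae^t}\circ c$ for any constant $a$.

Put $\Lop f=(f_s/R)_s$. From \eqref{eq:var} we obtain
\begin{equation}\label{eq:evol}
\partial_t\theta=\Lop\theta+\theta,\qquad\partial_t(ds)=-\frac{k^2}R\,ds,\qquad\partial_tP=\Lop P+P .
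\end{equation}
Indeed, for the last equation,
\[
\partial_tf_Y=\partial_Y\theta+d\chi(\partial_tc,\partial_Yc)=(\Lop f_Y+kb+f_Y)-kb .
\]

From now on $F$ is taut. We start the flow at the family $\Psi$ and let $[0,T)$ be the maximal interval on which all its curves exist.

\begin{lemma}\label{lem:preserve}
For every $t<T$ the family is convex and its curves are taut.
\end{lemma}
\begin{proof}
For $Y\neq0$ the function $\partial_\sigma f_Y$ solves a linear parabolic equation and initially has exactly two zeros, both simple. It has mean zero, so it always has at least two. By Sturm's theorem it never has a multiple zero. Hence $P_\sigma\wedge P_{\sigma\sigma}\neq0$. The turning number of $P_x$ is constant in $t$, which proves convexity.

Suppose that $t_0>0$ is the first time at which a curve has a chord with $|\beta|\leqslant\pi$. If $\beta\notin\pi\Z$, the intersection is transverse and persists to earlier times, which is impossible. So $\beta\in\{0,\pm\pi\}$. In tubular coordinates at time $t_0$, the two branches are graphs solving the same equation. Their difference $D(s,t)$ solves a linear parabolic equation and has a multiple zero at time $t_0$. Let $\mathcal J$ be the maximal interval about this zero on which $D(\cdot,t_0)$ vanishes.

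Near $\mathcal J$, a zero of $D$ at a time slightly less than $t_0$ gives a chord. Its angle differs from $\beta$ by the small angle between the graphs, and has modulus greater than $\pi$. So for $\beta=0$ there are no such zeros, and for $\beta=\pm\pi$ the derivative $D_s$ has the same strict sign at all of them.

If $\mathcal J=\R$, then $D$ is periodic. It has no zeros before $t_0$, contradicting the strong maximum principle. Otherwise $\mathcal J$ is compact. Choose a slightly larger interval at whose ends $D\neq0$ for $t$ near $t_0$. Before $t_0$ it contains at most one zero. By Sturm's theorem it contains exactly one before $t_0$ and none afterwards. But this zero is simple, so $D$ has opposite signs at the two ends, a contradiction.
\end{proof}

\subsection{Monogons}
A \emph{monogon} of a curve $c$ is a compact disc $D$ with at most one corner, immersed in $\Sigma$ transversally to $X$, whose boundary traversed from the corner is $\phi_{h(\sigma)}c(\sigma)$, $\sigma_0\leqslant\sigma\leqslant\sigma_1$, for some function $h$. The arc may run around $c$ several times. We give $D$ the metric induced by $g$. Let $\alpha\in[0,2\pi]$ be the interior angle at the corner, and call $A=\int_D|d\chi|$ the \emph{area}. The ends of the arc define a chord. The theorems of Stokes and Gauss--Bonnet give
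\begin{equation}\label{eq:GB}
|\tau|=A,\qquad|\beta|=\pi+\alpha .
\end{equation}

\begin{proposition}\label{prop:monogon}
In a convex family of taut curves, every monogon has area at least $A_0=2\pi p/a_1$.
\end{proposition}
\begin{proof}
\emph{Step 1: a monogon with $\alpha>\pi$ contains one with $\alpha\leqslant\pi$.} Prolong the boundary arc beyond $\sigma_1$. It enters the interior of $D$. Since $\phi$ is periodic, the part of $D$ lying over the projection of $c$ has finite length. The prolongation must therefore meet $\partial D$ or itself, and at the first such moment it cuts out a smaller monogon. If it meets $\partial D$ away from the corner, the new angle is at most $\pi$. Otherwise the new boundary consists entirely of newly traced points, and we repeat the construction. Each repetition uses up a definite length, because $k$ is bounded. So the process stops.

Now let $\mathcal D$ be the set of monogons of the family with $\alpha\leqslant\pi$ and $A<A_0$, and suppose that it is not empty. By tautness, \eqref{eq:GB} and compactness of the chords with $|\beta|\leqslant2\pi$, the angles $\alpha$ are bounded away from zero on $\mathcal D$. The boundary curvatures are bounded. Hence there is $r>0$ such that two boundary points at boundary distance at most $2r$ have distance in $D$ comparable to their boundary distance.

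\emph{Step 2: the monogons in $\mathcal D$ have collars of uniform width.} We claim that points at boundary distance at least $r$ have distance in $D$ bounded below, uniformly on $\mathcal D$. If not, take a sequence of monogons and in each a closest such pair, with distances tending to zero. Their boundary distance then exceeds $r$.

A shortest path between the two points meets $\partial D$ only at its ends, since otherwise a subpath would give a closer such pair. It is thus a geodesic segment. By the first variation formula and $\alpha\leqslant\pi$, it is orthogonal to the boundary at both ends. It divides $D$ into two discs, one of which is bounded by the segment and a smooth arc of the curve. Applying Stokes and Gauss--Bonnet to this disc and passing to a limit, we obtain a chord with $|\beta|=\pi$. This contradicts tautness.

Consequently there is a uniform size of $C^2$-perturbation of the curve and the chord under which every monogon in $\mathcal D$ can be deformed along with its boundary. Also $A_*=\inf_{\mathcal D}A$ is positive.

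\emph{Step 3: the area can be decreased.} The chords of a minimising sequence subconverge to a chord $(\sigma_0,\sigma_1,\tau)$ of some $c_x$, with $|\tau|=A_*$ and $\pi<|\beta|\leqslant2\pi$. If $\sigma_0=\sigma_1$ on the circle, then $A_*$ is a period of $\phi$, contradicting $A_*<A_0$. So $\sigma_0\neq\sigma_1$, and $P_x(\sigma_0)\neq P_x(\sigma_1)$.

Choose coordinates along the chord with $\chi=d\tau-y\,d\xi$ in which the two branches are graphs $\tau=h_i(x,\xi)$, $y=\partial_\xi h_i$. Nearby chords are the critical points in $\xi$ of $G=h_1-h_0$, and their value of $\tau$ is the critical value. We have
\[
\partial_xG=P_x(\sigma_1)-P_x(\sigma_0)\neq0 .
\]
If $|\beta|<2\pi$, the critical point is non-degenerate. The critical value is then a smooth function of $x$ with non-zero differential. If $|\beta|=2\pi$, the branches have the same direction, so
\[
\partial_xG_\xi=m_1P_x'(\sigma_1)-m_0P_x'(\sigma_0)\quad\text{with }m_0m_1>0 .
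\]
The tangents of a strictly convex curve at two of its points point to opposite sides of the line through these points. Hence $\partial_xG$ and $\partial_xG_\xi$ are linearly independent, and $(G,G_\xi)$ is a submersion in $x$.

In both cases there are chords arbitrarily close to the given one with $|\tau|<A_*$. By Step 2, a late member of the minimising sequence deforms to a monogon with such a chord. Its area is less than $A_*$ by \eqref{eq:GB}. By Step 1 it contains an element of $\mathcal D$, a contradiction.
\end{proof}

Cover $\Sigma$ by finitely many flow boxes with coordinates $(z,\tau)$, where $z$ ranges over a disc and $\varpi=e^{\rho(z)+i\tau}dz$. A short simple loop in such a disc bounds a monogon of small area. By Lemma~\ref{lem:preserve} and Proposition~\ref{prop:monogon} there is therefore $\delta>0$ such that
\begin{equation}\label{eq:short}
\text{for all $t<T$, arcs of length at most $\delta$ have embedded $z$-projection.}
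\end{equation}

\subsection{Long time existence}
That a singularity requires a small loop is the principle behind the work of Grayson \cite{Gra} and Oaks \cite{Oak}. We prove the version we need, using Huisken's distance comparison \cite{Hui98}.

\begin{proposition}\label{prop:long}
We have $T=\infty$.
\end{proposition}
\begin{proof}
Suppose that $T<\infty$, and consider a curve which becomes singular at $T$. Its length $L(t)$ decreases. It is bounded below, because the curve is not contractible in $\Sigma$. By \eqref{eq:evol}, neither the supremum norm nor the total variation of $e^{-t}\theta$ increases. So $\theta$ and $\oint|k|\,ds$ are bounded.

\emph{Step 1: there are finitely many singular points.} Parametrise at constant speed by $u\in\R/\Z$, with $u=0$ moving according to \eqref{eq:flow}. Then $\theta_t=\Lop\theta+b\theta_u+\theta$, where $|b|\leqslant2|L'|/L$ is integrable in time. The velocity has $L^1(du)$-norm at most $C(1+|L'|)$. The uniformly Lipschitz maps $c(\cdot,t)$ therefore converge uniformly as $t\to T$.

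Along a sequence $t_j\to T$ the measures $|k|\,ds$ converge weakly. Fix a small $\varepsilon>0$, and call $u_0$ \emph{regular} if the limit measure gives it mass less than $\varepsilon$. All but finitely many points are regular. At a regular point choose $r$ so small that $\theta(\cdot,t_j)$ oscillates by less than $\varepsilon$ on $|u-u_0|\leqslant3r$ for large $j$. Let $\psi$ increase smoothly from $0$ on $[0,2r]$ to $1$ on $[3r,\infty)$, and put $m(t)=\int_{t_j}^t\sup|b|$. For large $j$ we have $m<r$. For suitable constants independent of $j$, the functions
\[
\theta(u_0,t_j)\pm\bigl(\varepsilon+C_1\psi(|u-u_0|+m(t))+C_2(t-t_j)\bigr)
\]
are barriers for $e^{t_j-t}\theta$. So $\theta$ stays nearly constant on $|u-u_0|\leqslant r$ up to time $T$. There the $z$-projection is a graph of small slope over a fixed line. By the interior estimates for quasilinear parabolic equations \cite{LSU}, it converges smoothly as $t\to T$.

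\emph{Step 2: isolating a singular point.} Let $u_0$ be a point near which $k$ is unbounded. Choose a small closed interval $\mathcal I$ about $u_0$ whose other points are regular. For $t$ close to $T$ its image lies in one flow box, and $z(\cdot,t)$ is injective on $\mathcal I$ by \eqref{eq:short}. Distinct regular points of $\mathcal I$ have distinct limits. Indeed, a transverse crossing would persist to earlier times, and a tangency contradicts the strong maximum principle. So at most one regular point has the same limit as $u_0$, and we shrink $\mathcal I$ to exclude it.

For two points of $\mathcal I$ let $d$ be their Euclidean distance and $l$ the Euclidean length of the arc between them. We have shown that $d/l$ is bounded below on some time interval $[t_1,T)$ for the pairs containing an endpoint of $\mathcal I$.

\emph{Step 3: $d/l$ is bounded below for all pairs.} In terms of Euclidean arc length and curvature $\kappa$, the flow reads $z_t=a(z)z_{ss}+B(z)^\perp$. Here $a=e^{-2\rho}/R$, $B=-a\nabla\rho$, and $\perp$ denotes the normal component. Hence $l_t\leqslant-c\int\kappa^2+Cl$.

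Put $e(t)=e_1\exp(-\Gamma(t-t_1))$, with $e_1<1/2$ so small that $d>el$ at time $t_1$ and for all pairs containing an endpoint. Suppose that $d-el$ first vanishes at an interior pair $z_1\neq z_2$. Let $\mathbf t_1,\mathbf t_2$ be the unit tangents and $\mathbf w=(z_2-z_1)/d$. The first derivatives give $\langle\mathbf w,\mathbf t_1\rangle=\langle\mathbf w,\mathbf t_2\rangle=e$. So $\mathbf t_2$ equals either $\mathbf t_1$ or its reflection in the line $\R\mathbf w$. Take the second derivative in the direction $(\pm\sqrt{a(z_1)},\sqrt{a(z_2)})$, with the plus sign in the first case and the minus sign in the second. This gives
\[
\langle\mathbf w,a(z_2)z_{2,ss}-a(z_1)z_{1,ss}\rangle\geqslant-\frac{\bigl(\sqrt{a(z_2)}-\sqrt{a(z_1)}\bigr)^2}{d}\geqslant-Cd .
\]
The term $B^\perp$ contributes at least $-Cd$ to $d_t$ in the first case, and at least $-Cd-Ce$ in the second. In the second case the tangent turns by at least $\pi/2$, so $\int\kappa^2\geqslant\pi^2/(4l)$. As $d=el$, we obtain in the two cases respectively
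\[
\partial_t(d-el)\geqslant(\Gamma-C)el,\qquad\partial_t(d-el)\geqslant e\bigl((\Gamma-C)l+c/l-C\bigr).
\]
Both bounds are positive for large $\Gamma$, a contradiction.

\emph{Step 4: blowing up.} Rescale at points where $|\kappa|$ attains its maximum over $\mathcal I\times[t_1,t]$, as $t\to T$. In the limit we obtain a complete non-compact solution of the planar curve shortening flow on $(-\infty,0]$. It satisfies $|\kappa|\leqslant1$ and $d\geqslant cl$, and $|\kappa|=1$ at the origin at time $0$.

Its Gaussian length $\Theta(t)=\int(4\pi|t|)^{-1/2}e^{-|z|^2/4|t|}ds$ is bounded and tends to $1$ as $t\to0$. By Huisken's monotonicity formula \cite{Hui90}, $\Theta$ is non-increasing, and along a sequence $t_j\to-\infty$ the curves rescaled by $|t_j|^{-1/2}$ converge locally in $C^1$ to a curve with $\kappa=-\langle z,\mathbf n\rangle/2$. On such a curve $\kappa e^{-|z|^2/4}$ is constant and $|\kappa|\leqslant|z|/2$. The limit is unbounded because $d\geqslant cl$, so it is a line through the origin. Hence $\Theta(t_j)\to1$ and $\Theta\equiv1$. The solution is then self-similar, and so is a line by the same argument. This contradicts $|\kappa|=1$ at the origin.
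\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:conv}
There is a unique smooth function $u$ on $M$ such that the solution starting at $\phi_u\circ\Psi$ satisfies $\theta\to0$. For this solution:
\begin{enumerate}
\item $c_x$ converges to the fibre of $\Sigma$ over a point $\Phi(x)$, smoothly in $x$, and locally uniformly in $\Psi$;
\item $P_x$ encloses the origin for all $x$ and $t$;
\item $\Phi:M\to S^2$ is a diffeomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $x$ and put $\mathcal E=\oint k^2ds$. Since the length is bounded below, $\mathcal E$ is integrable over $[0,\infty)$. By \eqref{eq:evol} we have $k_t=(k/R)_{ss}+k^3/R+k$. Integration by parts and the inequality $\sup k^2\leqslant\mathcal E/L+2(\mathcal E\oint k_s^2)^{1/2}$ give
\[
\mathcal E'\leqslant-c\oint k_s^2\,ds+C(\mathcal E+\mathcal E^3).
\]
Hence $\mathcal E\to0$, and $k\to0$ in $H^1$ along a sequence of times. After shifting by $\phi$, a subsequence of the curves converges in $C^{2+1/4}$ to an $m$-fold cover of a fibre of $\Sigma$, of length $L_0$ say. Suppose $m\geqslant2$. In tubular coordinates about the fibre, $y(s+L_0)-y(s)$ has mean zero and so vanishes somewhere. This gives a chord with $\beta$ close to $0$, contradicting tautness. So $m=1$.

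Near the fibre, the graphs $y$ which lift to closed Legendrian curves form an invariant hypersurface, with tangent space $\oint Ry\,ds=0$. The linearised equation is $y_t=(y_{ss}+Ry)/R$. The constants have eigenvalue $1$ and are removed by the constraint. The neighbouring fibres form a surface of equilibria. They give a two-dimensional kernel, whose non-zero elements have exactly two zeros by convexity. By Sturm--Liouville theory, all remaining eigenvalues are negative.

The time-one map is smooth in H\"older spaces and gains derivatives. In suitable coordinates and norms it has the form
\[
(a,b)\mapsto\bigl(a+\mathsf A(a,b)b,\ \mathsf B(a,b)b\bigr),\qquad\|\mathsf B\|\leqslant\text{const}<1,
\]
where $b=0$ is the surface of equilibria. Differentiate the recursion $j$ times with respect to the initial point. Apart from $D^ja_n$ itself, each term contains a derivative of $b_n$ of order at most $j$. By induction on $j$, the $D^jb_n$ tend to zero and the $D^ja_n$ converge, exponentially and locally uniformly. So the projected curves converge exponentially, together with all derivatives with respect to the initial curve.

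Let $\tilde c$ be the shift of $c$ with $\oint\tilde\theta\,ds=0$. Then $\tilde c_x$ converges smoothly to a fibre. By \eqref{eq:var}, $r=\tilde\theta-\chi(\partial_t\tilde c)$ depends only on $(x,t)$, and it tends to zero with all derivatives. The shift $\phi_a\circ\tilde c$ solves \eqref{eq:flow} exactly when $a_t=a+r$. The only solution tending to zero is $a=-\int_t^\infty e^{t-t'}r\,dt'$. This determines $u$ and proves (1). The shift only translates the curves $P_x$, so Lemma~\ref{lem:preserve} still applies.

For $Y\neq0$, the maximum of $e^{-t}f_Y$ is strictly decreasing by \eqref{eq:evol}. It tends to zero, because $f_Y$ converges by (1). So it is always positive, which proves (2).

For (3), the limit of $f=f_Y$ is $\langle P^\infty,\Phi'Y\rangle$, where $P^\infty=(e_1,e_2)$ is the convex curve of $F_\lambda$ at $\Phi(x)$. We show that this limit is not zero. The parametrisation given by \eqref{eq:flow} converges exponentially, so we may regard $e_0=1$, $e_1$ and $e_2$ as fixed functions of $\sigma$. Put $m_i=\oint fe_i\,ds$ and $\mathbf m=(m_0,m_1,m_2)$. The limit operator satisfies $\Lop e_i=-e_i$ for $i=1,2$. Integrating by parts, we get
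\[
m_0'=m_0+\oint f\psi_0\,ds,\qquad m_i'=\oint f\psi_i\,ds\quad(i=1,2),
\]
where $\|\psi_i\|_{C^2}\leqslant Ce^{-\epsilon t}$ for some $\epsilon>0$.

By (2), $f$ changes sign at exactly two points $\sigma_0,\sigma_1$. Let $S$ be the combination of the $e_i$, with coefficient vector of norm one, which vanishes at these points and satisfies $fS\geqslant0$. In particular $\mathbf m\neq0$. Strict convexity of $P^\infty$ gives $|S(\sigma)|\geqslant c\,\mathrm{dist}(\sigma,\sigma_0)\,\mathrm{dist}(\sigma,\sigma_1)$, uniformly in $\sigma_0,\sigma_1$. Any function $\psi$ agrees at $\sigma_0,\sigma_1$ with a combination $S_0$ of the $e_i$ whose coefficients are at most $C\|\psi\|_{C^1}$. Then $|\psi-S_0|\leqslant C\|\psi\|_{C^2}|S|$, and so
\[
\Bigl|\oint f\psi\,ds\Bigr|\leqslant\Bigl|\oint fS_0\,ds\Bigr|+C\|\psi\|_{C^2}\oint fS\,ds\leqslant C\|\psi\|_{C^2}|\mathbf m| .
\]
It follows that $|\mathbf m|'\geqslant-Ce^{-\epsilon t}|\mathbf m|$, so $\mathbf m$ does not tend to zero. Hence $\Phi'Y\neq0$. Thus $\Phi$ is a local diffeomorphism between spheres, and therefore a diffeomorphism.
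\end{proof}

\subsection{The retraction}
Let $\mathcal G$ be the group of diffeomorphisms of $\Sigma$ preserving $\chi$ and $g$. By \eqref{eq:sasaki}, each of them multiplies $\varpi$ by a constant phase. So it is the composition of some $\phi_\tau$ with a symmetry of \eqref{eq:flow}.

\begin{lemma}\label{lem:marking}
The map $\Psi$ of Lemma~\ref{lem:moser} can be chosen canonically up to $\mathcal G$. The choice is locally continuous in $F$, is natural under diffeomorphisms of $M$, and is the identity for $F_\lambda$.
\end{lemma}
\begin{proof}
The flow average of $\eta^2+\nu^2$ defines a conformal structure on the space $\Orb_F$ of geodesics of $F$. The form $d\chi_F$ defines an area form $\omega_F$ on it. For $F_\lambda$ these are $[g]$ and $\omega=R\,dA_g$. By uniformisation there is an orientation preserving conformal orbifold diffeomorphism $f:\Orb_F\to\Orb$.

View $\Orb$ as $\mathbb{CP}^1$, with points of orders $a_1,a_2$ at $\infty,0$, and with $g$ invariant under rotation and round if $a_1=1$. The automorphism group is $\mathrm{PSL}(2,\mathbb C)$ if $a_1=1$, the affine group if $a_1>a_2=1$, and $\mathbb C^*$ if $a_2>1$. In the first two cases it acts transitively on hyperbolic $3$-space, and we require $f_*\omega_F$ and $\omega$ to have the same conformal barycentre \cite{DE}. In the third case we require them to give the unit disc the same area. This fixes $f$ up to an isometry of $g$.

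The two forms have the same total area by Lemma~\ref{lem:moser}. Apply Moser's isotopy to the linear path between them, using the $g$-coexact primitive of their difference. We obtain an area preserving map $f_1:\Orb_F\to\Orb$, canonical up to isometries of $g$.

The map $f_1$ is isotopic to the map induced by any $\Psi$ from Lemma~\ref{lem:moser}. To see this, uniformise a path of conformal structures and use that the automorphism group is connected. Lifting the isotopy horizontally gives an equivariant lift of $f_1$. It pulls $\chi$ back to $\chi_F+dh$ for a basic function $h$, and we compose it with $\phi_{-h}$. The result is unique up to $\mathcal G$. Every step is natural and continuous in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose $\Psi$ by Lemma~\ref{lem:marking}, and let $c(t)$ be the solution of Proposition~\ref{prop:conv}. By Lemmas~\ref{lem:family} and \ref{lem:preserve}, the curves $P_x$ define taut normalised Besse metrics $F^t$ of the given type. We have $F^0=F+du$, and $F^t\to\Phi^*F_\lambda$ smoothly as $t\to\infty$.

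We first move from $F$ to $F^0$ along the segment $F+s\,du$, $0\leqslant s\leqslant1$. These are Finsler metrics by convexity. They correspond to the taut families $\phi_{su}\circ\Psi$. We then follow $F^t$ for $t\in[0,\infty]$.

Changing $\Psi$ by an element of $\mathcal G$, or reversing the orientation of $M$, changes $c(t)$ only by an element of $\mathcal G$. This does not affect $c(t)^*\chi$. So the path depends only on $F$, and it commutes with diffeomorphisms. It is jointly continuous in $F$ and $t\in[0,\infty]$ by Proposition~\ref{prop:conv}(1). For $F=F_\lambda$ we have $\theta=0$, so the path is constant. Being equivariant, the deformation descends to a contraction of the moduli space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
For Besse metrics this follows from Theorem~\ref{thmB} and Lemma~\ref{lem:family}. Otherwise, by \cite[Theorems 2 and 4]{BFIMZ}, the metric has a Killing field $Z$, and its dual norm $h$ has a Zermelo deformation $h'=h+\varepsilon\xi(Z)$ which is Besse with $K=1$. Apply Theorem~\ref{thmB} to $h'$. We obtain a path of $Z$-invariant dual norms $h'_t$.

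The conjugacies along this path commute with the flow of $Z$. Indeed, for an isometry $f$ in this flow we have $\Psi\circ f'=\gamma\circ\Psi$ with $\gamma\in\mathcal G$. As $\theta$ is bounded, $f'$ cannot shift it by a non-zero constant, so $\gamma$ preserves $\varpi$. By uniqueness, $u$ is invariant and $c(t)\circ f'=\gamma\circ c(t)$.

The conjugacies therefore extend to homogeneous symplectomorphisms which take $h'_t$ to $h'$ and preserve $\xi(Z)$. They take $h'_t-\varepsilon\xi(Z)$ to $h$. Hence $h'_t-\varepsilon\xi(Z)$ is positive, and is a path of dual norms with conjugate flows starting at $h$. Its endpoint is a Zermelo deformation of a Katok metric by a Killing field, which is again a Katok metric.
\end{proof}

\end{document}
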